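\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\B{\mathbb B}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Cscr{\mathscr C}
\newcommand\Jscr{\mathscr J}
\newcommand\Oscr{\mathscr O}
\newcommand\dibar{\overline\partial}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Int{\operatorname{int}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[The Oka principle on families beyond Oka manifolds]{The Oka principle on families of open Riemann surfaces beyond Oka manifolds}
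\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Oka principle, with approximation and with interpolation along moving divisors, for continuous families of complex structures on an open surface over any paracompact Hausdorff parameter space. It holds precisely for those targets which satisfy its special case with constant data and a simplex of parameters. This class contains all Oka manifolds, and we show that it is strictly bigger: it contains a contractible domain in $\C^2$ which is not dominable by $\C^2$. For Oka targets we also obtain smooth dependence on parameters, with no relation between the orders of smoothness in the parameter and on the surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper concerns families of holomorphic maps from an open Riemann surface whose complex structure varies with the parameter. We prove an Oka principle with approximation and interpolation for such families over any paracompact Hausdorff space, characterise the targets for which it holds, and show that they need not be Oka manifolds.

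Maps from a fixed Stein manifold to an Oka manifold satisfy the parametric Oka principle with approximation and jet interpolation; see \cite[Theorem 5.4.4 and Sect.\ 5.15]{Fbook}. Forstneri\v c \cite[Theorem 1.6]{F} proved the Oka principle with approximation for maps to an Oka manifold from a varying family of open Riemann surfaces, provided that the parameter space is $\sigma$-compact and is locally a Euclidean neighbourhood retract. Such spaces are locally compact and locally finite dimensional. He left three matters open: whether interpolation can be added, whether more general parameter spaces are allowed, and whether one can go beyond Oka targets, specifically to the Oka-1 manifolds of \cite{AF}.

Forstneri\v c and Sigur{\dh}ard\'ottir \cite{FS} extended his theorem to tame families of Stein manifolds, again for Oka targets and restricted parameter spaces. General parameter spaces have been treated for Euclidean targets; see \cite[Theorem 1.1]{F} and \cite{DK}. For a \emph{fixed} Stein source and an Oka target, Miyazaki and Uchimoto \cite{MU} recently showed that holomorphic maps form a strong deformation retract of the space of continuous maps, removing a finiteness assumption of L\'arusson \cite{L}.

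Let us fix the terminology. Manifolds are connected and second countable, $X$ is a smooth open oriented surface, $B$ is a topological space, and $I=[0,1]$. By $\Jscr=\{J_b\}_{b\in B}$ we denote a family of complex structures on $X$ which is continuous in the local H\"older $\Cscr^\alpha$ topology for some $0<\alpha<1$. For $S\subset B\times X$ and $P\subset B$, we write $S_b\subset X$ for the fibre over $b$ and $S|_P=S\cap(P\times X)$. A continuous map $f$ from an open set $U\subset B\times X$ to a complex manifold is \emph{$\Jscr$-holomorphic} if every $f_b=f(b,\cdot)$ is $J_b$-holomorphic. It is \emph{holomorphic near $S$} if it is $\Jscr$-holomorphic on a neighbourhood of $S$.

A set $K\subset B\times X$ is \emph{proper} if its fibres are compact (possibly empty) and $\{b:K_b\subset V\}$ is open for every open $V\subset X$. It is a \emph{proper Runge set} if, in addition, every $K_b$ is Runge, that is, $X\setminus K_b$ has no relatively compact components.

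A family $D=\{D_b\}_{b\in B}$ of effective, locally finite divisors on $X$ is \emph{continuous} if $b\mapsto\sum_xD_b(x)\phi(x)$ is continuous for every continuous function $\phi$ with compact support. Thus, the points of $D_b$ may move, collide, and escape to infinity, and their multiplicities are unrestricted. The support $|D|\subset B\times X$ is closed. Two maps \emph{agree along $D_b$} if their difference in local holomorphic coordinates vanishes to order at least $D_b(x)$ at every $x\in|D_b|$.

Our condition on the target involves neither varying complex structures nor moving points. Alarc\'on and Forstneri\v c \cite[Sect.\ 1]{AF} suggested studying a parametric version of the Oka-1 property, and we use it in the following form.

\begin{definition}\label{def:PO1}
A complex manifold $Y$ with a distance function $\dist_Y$ is a \emph{parametric Oka-1 manifold} if the following holds. Let $K\subset L$ be compact Runge sets in an open Riemann surface $X$, let $D$ be an effective divisor supported in $K$, and let $\Delta$ be a closed simplex of any dimension $m\ge0$. Let $f:\Delta\times X\to Y$ be continuous, and holomorphic near $(\Delta\times K)\cup(\partial\Delta\times L)$. Then for every $\epsilon>0$ there is a homotopy from $f$ to a map holomorphic near $\Delta\times L$, fixed on $\partial\Delta\times X$, whose members are holomorphic on a common neighbourhood of $\Delta\times K$, are $\epsilon$-close to $f$ on $\Delta\times K$, and agree with $f$ along $D$.
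\end{definition}

Every Oka manifold has this property. Indeed, apply the parametric Oka principle with approximation and jet interpolation on the components of a small neighbourhood $X'$ of $L$. Then replace the time $t$ by $t\chi(x)$, where $\chi:X\to I$ has compact support in $X'$ and equals $1$ near $L$. We refer to this operation, also with $\chi$ depending on $b$, as \emph{cutting off} the homotopy. Here is our first main result.

\begin{theorem}\label{th:main}
Suppose that we are given the following data.
\begin{enumerate}[\rm (a)]
\item A paracompact Hausdorff space $B$ and a closed set $Q\subset B$.
\item A continuous family $\Jscr=\{J_b\}_{b\in B}$ of complex structures on $X$.
\item A proper Runge set $K\subset B\times X$ and a continuous family of divisors $D$.
\item A parametric Oka-1 manifold $Y$, for instance an Oka manifold.
\item A continuous map $f:B\times X\to Y$, holomorphic near $K\cup|D|$, such that $f_b$ is $J_b$-holomorphic on $X$ for every $b\in Q$.
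\end{enumerate}
Then for every continuous function $\epsilon:B\to(0,\infty)$ there is a homotopy $f_t:B\times X\to Y$ $(t\in I)$ with $f_0=f$ and the following properties.
\begin{enumerate}[\rm (i)]
\item The maps $f_t$ are $\Jscr$-holomorphic on a common neighbourhood of $K\cup|D|$.
\item $\dist_Y(f_t(b,x),f(b,x))<\epsilon(b)$ for all $(b,x)\in K$ and $t\in I$.
\item $f_{t,b}$ agrees with $f_b$ along $D_b$ for all $b\in B$ and $t\in I$.
\item $f_{t,b}=f_b$ for all $b\in Q$ and $t\in I$.
\item $f_1$ is $\Jscr$-holomorphic on $B\times X$.
\end{enumerate}
Conversely, a complex manifold for which this conclusion always holds is a parametric Oka-1 manifold.
\end{theorem}

For Oka targets this settles the first two matters mentioned above. It also shows that parametric Oka-1 manifolds are Oka-1. The theorem applies to the metrisable space $\mathfrak J$ of all complex structures of local class $\Cscr^\alpha$ on $X$, and this removes every assumption on $B$ from the basic statement.

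\begin{corollary}\label{cor:universal}
If $Y$ is a parametric Oka-1 manifold, then the set of pairs $(J,f)$ with $f$ $J$-holomorphic is a strong deformation retract of $\mathfrak J\times\Cscr(X,Y)$, by a deformation preserving $J$. Hence, for any topological space $B$ and any $\Jscr$, every continuous map $f:B\times X\to Y$ can be deformed to a $\Jscr$-holomorphic map without moving those $f_b$ which are already holomorphic.
\end{corollary}

The proof in \cite{F} complexifies the parameters and uses the Oka principle in higher dimensions. One might therefore expect that its conclusion, with arbitrarily many parameters, forces $Y$ to be Oka. Our second main result shows that it does not.

\begin{theorem}\label{th:example}
There is a contractible domain $Y\subset\C^2$ which is a parametric Oka-1 manifold, although every holomorphic map $\C^2\to Y$ has identically vanishing Jacobian determinant. Consequently, for every $n\ge2$, Theorem \ref{th:main} holds for the domain $Y\times\C^{n-2}\subset\C^n$, which is not dominable by $\C^n$ and hence not Oka.
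\end{theorem}

Nondominable Oka-1 domains were known: complements of the unavoidable discrete sets of Rosay and Rudin \cite{RR} are Oka-1 by general position \cite{AF}. That argument breaks down for families with many parameters. Our domain fibres over $\C$, with fibres that are convex but very thin. Convexity lets us patch curves with \emph{real} coefficients, while thinness rules out nondegenerate entire maps.

Finally, we consider smooth families. As in \cite{F}, a family is of class $\Cscr^{l,(k,\alpha)}$ (resp.\ $\Cscr^{l,0}$) if it is locally a $\Cscr^l$ map of $b$ with values in $\Cscr^{(k,\alpha)}$ (resp.\ $\Cscr^0$). The next result adds interpolation to the second part of \cite[Theorem 1.6]{F} and removes its hypothesis $l\le k+1$.

\begin{theorem}\label{th:smooth}
Let $l\ge1$ and $k\ge0$ be any integers. In Theorem \ref{th:main}, assume that $Y$ is Oka, $B$ is a $\Cscr^l$ manifold, $\Jscr$ is of class $\Cscr^{l,(k,\alpha)}$, $D$ is locally the divisor of a $\Jscr$-holomorphic function of class $\Cscr^{l,0}$, and $f$ is holomorphic and of class $\Cscr^{l,0}$ near $K\cup|D|\cup(Q\times X)$. Then we can arrange that $f_1$ is of class $\Cscr^{l,(k+1,\alpha)}$ on $B\times X$, and that the maps $f_t$ are of this class near $K$ and approximate $f$ in the fine $\Cscr^{l,(k+1,\alpha)}$ topology on $K$, uniformly in $t$.
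\end{theorem}

We do not know whether Theorem \ref{th:smooth} holds for all parametric Oka-1 manifolds, nor whether there is a compact or a Stein parametric Oka-1 manifold which is not Oka.

Section \ref{sec:ext} contains extension lemmas valid for any target. Theorem \ref{th:main} and Corollary \ref{cor:universal} are proved in Section \ref{sec:main}. Section \ref{sec:example}, which can be read independently, gives the proof of Theorem \ref{th:example}. Smooth families are treated in Section \ref{sec:smooth}.

\section{Extending families of maps from closed sets of parameters}\label{sec:ext}

From now on, parameter spaces are paracompact Hausdorff, so $B\times X$ is paracompact as well. We refer to \cite{E} for general topology. When we work \emph{over} a closed set $P\subset B$, neighbourhoods are taken in $P\times X$. A proper set $K$ is closed, and $\{b:K_b\subset W_b\}$ is open for every open $W\subset B\times X$. If $K\subset L$ are proper Runge sets and $P$ is closed, then $K\cup L|_P$ is a proper Runge set.

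The class of compact Runge sets is closed under intersections and under adding finitely many points, and such a set is Runge in every subdomain containing it. There is a countable collection $\mathcal R$ of compact Runge sets which contains a neighbourhood basis of every compact Runge set: take the hulls of finite unions of closed discs from a countable base.

\begin{lemma}\label{lem:thick}
Let $K$ be a proper Runge set and let $U\supset K$ be open. There are compact Runge sets $K_i$, open sets $V_i\supset K_i$, and a locally finite partition of unity $\{\chi_i\}_{i\in\N}$ on $B$ such that $K_b\subset\Int K_i$ and $V_i\subset U_b$ for $b\in\supp\chi_i$. The set $K^+$ with fibres $K^+_b=\bigcap_{\chi_i(b)>0}K_i$ is a proper Runge set with $K\subset\Int K^+\subset K^+\subset U$.
\end{lemma}

\begin{proof}
Enumerate the pairs $K_i,K_i'\in\mathcal R$ with $K_i\subset V_i:=\Int K_i'$. The open sets $\{b:K_b\subset\Int K_i,\ K_i'\subset U_b\}$ cover $B$; take a subordinate partition of unity. For $b$ near $b_0$ we have $\bigcap_{b_0\in\supp\chi_i}K_i\subset K_b^+\subset K_{b_0}^+$, which gives the last claim.
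\end{proof}

We call $K^+$ a \emph{thickening} of $K$. When a map holomorphic near $K$ is given, we always take $K^+$ inside the open set where it is holomorphic.

In the rest of this section the complex structure on $X$ is fixed and $Y$ is any complex manifold, of dimension $n$. Near a point $(b_0,a)\in|D|$, the divisor $D_b$ is defined in a local coordinate by a monic polynomial with coefficients continuous in $b$, by Newton's identities. Jets of functions along $D_b$ are described by the remainders modulo these polynomials, which depend continuously on $b$ and on the function. A family $\xi=\{\xi_b\}$ of $Y$-valued jets along the divisors $D_b$ is \emph{continuous} if it is represented by a $\Jscr$-holomorphic map near each point of $|D|$.

\begin{lemma}\label{lem:ext}
Let $P\subset B$ be closed, let $K\supset|D|$ be proper, and let $\xi$ be a continuous family of jets along $D$. Let $g:P\times X\to Y$ be continuous, holomorphic near $K|_P$, and have the jets $\xi_b$ for $b\in P$. Then $g$ extends to a continuous map on a neighbourhood of $P\times X$ in $B\times X$ which is holomorphic near $K|_P$ and has the jets $\xi_b$ for all $b$ near $P$.
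\end{lemma}

\begin{proof}
Call a $\Jscr$-holomorphic map on an open set $W\subset B\times X$ an \emph{extension} if it equals $g$ on $W|_P$ and represents $\xi$ on $W\cap|D|$. Extensions form a sheaf $\mathscr G$, and its sections over closed sets extend to neighbourhoods \cite[II.3.3.1]{G}. It suffices to find a section over $K|_P$. Indeed, this extends $g$ to the union of $P\times X$ and a closed neighbourhood of $K|_P$. Tietze's theorem and a tubular neighbourhood of $Y$ in some $\R^N$ then finish the proof.

Fix $b_0\in P$ and open sets $K_{b_0}\subset V\Subset V'\Subset X$ such that $g_b$ is holomorphic near $\overline{V'}$ for $b\in P$ close to $b_0$. The graph of $g_{b_0}$ has a holomorphic tubular neighbourhood there, and its normal bundle is trivial \cite[Sect.\ 3.3 and Theorem 5.3.1]{Fbook}. Hence there is a holomorphic map $\Theta:V'\times\B^n\to Y$ with $\Theta(\cdot,0)=g_{b_0}$ such that every $\Theta(x,\cdot)$ is an open embedding of the ball $\B^n$.

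On a small closed neighbourhood $B_0$ of $b_0$ we have $K_b\subset V$, and for $b\in P\cap B_0$ we have $g_b=\Theta(\cdot,u_b)$ on $V$, with $u_b\in H^\infty(V)^n$ continuous in $b$. Extend $b\mapsto u_b$ continuously to $B_0$, which is possible for maps to a Banach space \cite{M}. Choose a subspace $E\subset\Oscr(X)$ which maps isomorphically onto the jets along $D_{b_0}$, and hence onto those along $D_b$ for $b$ near $b_0$. There is a unique $e_b\in E^n$ such that $\Theta(\cdot,u_b+e_b)$ has the jet $\xi_b$. It is continuous in $b$ and vanishes for $b\in P$. After shrinking $B_0$, this gives an extension $g^0$ on a neighbourhood of $B_0\times V$.

Now let $A\subset P\cap B_0$ be closed and let $g^1$ be an extension on a neighbourhood $W$ of $K|_A$. Shrink $W$ so that $g^0$ is defined on it and $g^1$ lies in the chart $\Theta$. Choose $\chi:B\to I$ equal to $1$ near $A$ and supported in $\{b:K_b\subset W_b\}$. The combination $\chi g^1+(1-\chi)g^0$, formed in the chart $\Theta$, is an extension near $K|_{P\cap B_0}$ which equals $g^1$ near $K|_A$. Thus every section of $\mathscr G$ over $K|_A$ extends to $K|_{P\cap B_0}$.

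Take a locally finite closed cover $\{P_i\}$ of $P$ refining the sets $B_0$, and well-order it. Transfinite induction, with $A=P_i\cap\bigcup_{j<i}P_j$ at step $i$, gives a section over $K|_P$.
\end{proof}

A homotopy starting at $f$ is called \emph{$(K,\epsilon)$-admissible}, or just admissible, if it satisfies conditions (i)--(iv) of Theorem \ref{th:main}.

\begin{lemma}\label{lem:HEP}
Let $Q=\varnothing$, let $K\subset L$ be proper sets with $|D|\subset K$, and let $f:B\times X\to Y$ be continuous and holomorphic near $K$. Let $g_t$ be a $(K,\epsilon)$-admissible homotopy of $f$ over a closed set $P\subset B$, independent of $t$ near $t=1$, with $g_1$ holomorphic near $L|_P$ in $P\times X$. Then $g_t$ extends to a $(K,\epsilon)$-admissible homotopy $f_t$ over $B$ such that $f_1$ is holomorphic near $L|_{P'}$ for a closed neighbourhood $P'$ of $P$.
\end{lemma}

The condition near $t=1$ can always be achieved by a reparametrisation.

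\begin{proof}
Apply Lemma \ref{lem:ext} to the parameter space $B\times I$, its closed subset $(P\times I)\cup(B\times\{0\})$, the jets of $f$, and the proper set whose fibre over $(b,t)$ is $K_b$ for $t<1$ and $L_b$ for $t=1$. Let $h(b,t,x)$ be the resulting common extension of $g_t$ and $f$. The set $W$ of all $(b,x)$ for which $h(b,t,x)$ is defined for all $t$ is an open neighbourhood of $P\times X$.

For $b$ in some open set $P''\supset P$ we have $L_b\subset W_b$, the map $h$ is holomorphic near $\{b\}\times I\times K_b$ and near $\{(b,1)\}\times L_b$, and the maps $h(b,t,\cdot)$ satisfy (ii) and (iii). Choose $\chi:B\to I$ supported in $P''$ and equal to $1$ near $P$. Choose $\chi':B\times X\to I$ supported in $W$ and equal to $1$ near $(P\times X)\cup L|_{\supp\chi}$. Then $f_t(b,x)=h(b,t\chi(b)\chi'(b,x),x)$ is as required.
\end{proof}

\section{The Oka principle over paracompact parameter spaces}\label{sec:main}

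In this section $Y$ is a parametric Oka-1 manifold. Given $\Jscr$, $D$ and $Q$, we say that a proper Runge set $L$ is \emph{reachable} if the following holds: for every proper Runge set $K\subset L$, every $f$ as in Theorem \ref{th:main} (e) and every number $\epsilon>0$, there is a $(K,\epsilon)$-admissible homotopy from $f$ to a map holomorphic near $L$. We shall prove that every $L$ is reachable, beginning with two reductions.

\begin{lemma}\label{lem:local}
If every point of $B$ has a closed neighbourhood over which $L$ is reachable, then $L$ is reachable, even with a positive continuous function in place of the number $\epsilon$.
\end{lemma}

\begin{proof}
Every open cover of $B$ has a locally finite, $\sigma$-discrete open refinement. Hence there are closed sets $P_{n,\nu}$ $(n\in\N,\ \nu\in\Lambda_n)$ covering $B$, and functions $\chi_{n,\nu}:B\to I$ equal to $1$ near $P_{n,\nu}$, with the following properties. Their supports form a locally finite family and are pairwise disjoint for fixed $n$. Each support lies in the interior of a closed set $B_{n,\nu}$ over which $L$ is reachable, and $\epsilon$ has a lower bound $\epsilon_{n,\nu}>0$ on this support.

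Set $K^0=K$ and $K^n=K^{n-1}\cup L|_{\bigcup_\nu P_{n,\nu}}$. Suppose that $f$ has been deformed to a map holomorphic near $K^{n-1}\cup|D|$. Over each $B_{n,\nu}$, take a $(K^{n-1},2^{-n}\epsilon_{n,\nu})$-admissible homotopy to a map holomorphic near $L$, and cut it off by $\chi_{n,\nu}$. Together these give a homotopy over $B$ ending with a map holomorphic near $K^n\cup|D|$. Perform the $n$-th homotopy during the time $[1-2^{1-n},1-2^{-n}]$. Locally in $B$ only finitely many of them are nonconstant, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $X'$ be an open Riemann surface and let $\Psi_b:X'\to(X,J_b)$ be holomorphic maps which induce an open embedding $B\times X'\to B\times X$. Let $L'\subset X'$ be a compact Runge set with $L_b\subset\Psi_b(L')$ and $|\Psi_b^*D_b|\subset L'$ for all $b$. If $B\times L'$ is reachable for the divisors $\Psi_b^*D_b$, then $L$ is reachable.
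\end{lemma}

\begin{proof}
Pull $K$ and $f$ back to $B\times X'$ and find an admissible homotopy there. Cut it off by a compactly supported function on $X'$ which equals $1$ near $L'$. Push it forward, and let it be constant on the rest of $B\times X$.
\end{proof}

The next lemma makes the passage from simplices to arbitrary parameter spaces. Its second step adapts the classical argument by which absolute neighbourhood retracts are dominated by polyhedra \cite{H}. The jets are kept as an extra, finite dimensional parameter, so that they are never perturbed.

\begin{lemma}\label{lem:core}
Let $L_0$ be a compact Runge set in an open Riemann surface $X$, let $D$ be a fixed effective divisor supported in $L_0$, and let $Q=\varnothing$. Then $L=B\times L_0$ is reachable.
\end{lemma}

\begin{proof}
Let $K$, $f$, $\epsilon$ be given. We may add the support of $D$ to every $K_b$.

\emph{Step 1: $B$ is a compact polyhedron.} We use induction on $m=\dim B$, starting with the empty polyhedron. Let $K^+$ be a thickening of $K$. Triangulate $B$ so finely that for each $m$-simplex $\Delta$ there is a compact Runge set $K_\Delta\subset L_0$ with $K|_\Delta\subset\Delta\times K_\Delta\subset K^+$. Let $P$ be the $(m-1)$-skeleton. The induction hypothesis and Lemma \ref{lem:HEP} give a $(K^+\cap L,\epsilon/2)$-admissible homotopy to a map which is also holomorphic near $L|_P$. Now apply Definition \ref{def:PO1} on each $m$-simplex to the pair $K_\Delta\subset L_0$, with precision $\epsilon/2$. The resulting homotopies are fixed over $P$, so they fit together.

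\emph{Step 2: $B$ is separable and metrisable.} By the Kuratowski--Wojdys\l awski theorem, $B$ is a closed subset of a convex set $C$ in a normed space. Let $M$ be the manifold of $Y$-valued jets along $D$, and let $j(b)\in M$ be the jet of $f_b$. Identify $B$ with the graph of $j$, a closed subset of $C\times M$. Extend $K$ to a proper Runge set over $C\times M$ by taking the support of $D$ as its fibre at all other points.

Fix a domain $X'$ with $L_0\subset X'\Subset X$. Lemma \ref{lem:ext} gives an open neighbourhood $O\subset C\times M$ of the graph and an extension $\tilde f:O\times X'\to Y$, holomorphic near $K|_O$, such that $\tilde f_{(c,\xi)}$ has the jet $\xi$. Let $K^+\subset O\times X'$ be a thickening of $K|_O$. The conditions
\[
(c,j(b))\in O,\quad K_b\subset(\Int K^+)_{(c,j(b))},\quad
\dist_Y(\tilde f_{(c,j(b))},f_b)<\epsilon/2\ \text{ on }K_b
\]
define an open set of pairs $(b,c)\in B\times C$ which contains the diagonal. Hence they hold whenever $\|c-b\|<r(b)$, for some continuous function $r>0$ on $B$.

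Choose a countable star-finite open cover $\{U_i\}$ of $B$ with $\operatorname{diam}U_i<\inf_{U_i}r$, and points $b_i\in U_i$. Its nerve $N$ is a locally finite simplicial complex. Let $\phi:B\to N$ be given by a subordinate partition of unity, and let $\psi:N\to C$ be affine on simplices and send the $i$-th vertex to $b_i$. Then $\|\psi\phi(b)-b\|<r(b)$, so
\begin{equation}\label{eq:nerve}
t\longmapsto\tilde f_{((1-t)b+t\psi\phi(b),\,j(b))}
\end{equation}
is a $(K,\epsilon/2)$-admissible homotopy on $B\times X'$.

Every point of the metrisable space $T=\{(\nu,\xi)\in N\times M:(\psi(\nu),\xi)\in O\}$ has a compact polyhedral neighbourhood. By Step 1 and Lemma \ref{lem:local}, $T\times L_0$ is reachable in $T\times X'$. Apply this, with precision $\epsilon/2$, to the pullbacks of $\tilde f$ and $K^+\cap(O\times L_0)$ to $T$. Pull the resulting homotopy back by $b\mapsto(\phi(b),j(b))$ and perform it after \eqref{eq:nerve}. Cutting off in $X'$ completes this step.

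\emph{Step 3: the general case.} Let $K_i,V_i,\chi_i$ be given by Lemma \ref{lem:thick} for an open set on which $f$ is $\Jscr$-holomorphic. Consider the continuous map
\[
\iota:B\to\Cscr(X,Y)\times I^{\N},\qquad\iota(b)=\bigl(f_b,(\chi_i(b))_i\bigr).
\]
Its image $B^*$ is separable and metrisable. The sets $K^*_{(g,c)}=L_0\cap\bigcap_{c_i>0}K_i$ are the fibres of a proper Runge set over $B^*$, and $K_b\subset K^*_{\iota(b)}$. The evaluation map $B^*\times X\to Y$ is fibrewise holomorphic on the open set $\bigcup_i\{c_i>0\}\times V_i\supset K^*$. Apply Step 2 to it and pull back by $\iota$.
\end{proof}

\begin{lemma}\label{lem:moving}
Lemma \ref{lem:core} holds for every continuous family $D$ with $|D|\subset L$ and every closed set $Q\subset B$.
\end{lemma}

\begin{proof}
We may again assume that $|D|\subset K$. First let $Q=\varnothing$. The number $n(b)$ of distinct points of $D_b$ is lower semicontinuous and locally bounded.

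If $n(b)$ is constant, then near any $b_0$ we have $D_b=\sum_im_ia_i(b)$ with distinct, continuously varying points $a_i(b)$. Choose holomorphic vector fields $v_i$ on $X$ with $v_i(a_j(b_0))\ne0$ exactly when $i=j$, and a relatively compact domain $X'\supset L_0$. As in \cite[proof of Theorem 4.3]{F}, we compose their flows and use the inverse function theorem. This gives a continuous family of holomorphic embeddings $\Psi_b:X'\to X$ with $\Psi_{b_0}=\Id$ and $\Psi_b(a_i(b_0))=a_i(b)$. Thus $\Psi_b^*D_b=D_{b_0}$, and $L$ is reachable by Lemmas \ref{lem:core}, \ref{lem:transfer} and \ref{lem:local}.

In general, Lemma \ref{lem:local} allows us to assume that $n(b)\le d$ on $B$, and we use induction on $d$. The induction hypothesis applies over the closed set $P=\{n(b)\le d-1\}$. By Lemma \ref{lem:HEP} we can therefore deform $f$ admissibly to a map holomorphic near $K'=K\cup L|_{P'}$, where $P'$ is a closed neighbourhood of $P$. On the closed set $B\setminus\Int P'$ we have $n(b)=d$. The previous case and Lemma \ref{lem:HEP}, applied with $K'$ in place of $K$, now give a map holomorphic near $L$.

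Finally, let $Q$ be arbitrary. Extend the constant homotopy over $Q$ by Lemma \ref{lem:HEP}. This leads to a map holomorphic near $K'=K\cup L|_{Q'}$ for a closed neighbourhood $Q'$ of $Q$. Apply the case $Q=\varnothing$ to this map and $K'$. Cut off the homotopy by a function on $B$ which vanishes on $Q$ and equals $1$ near $B\setminus\Int Q'$. The final map is still holomorphic near $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the following result \cite[Corollary 4.5]{F}. Given $b_0\in B$ and a smoothly bounded domain $\Omega\Subset X$, there are holomorphic embeddings
\begin{equation}\label{eq:Phi}
\Phi_b:(\Omega,J_b)\to(X,J_{b_0}),\qquad\Phi_{b_0}=\Id,
\end{equation}
defined for $b$ near $b_0$ and continuous in $b$ in the $\Cscr^{(1,\alpha)}$ topology.

Let $L$ be a proper Runge set and $b_0\in B$. Choose domains $L_{b_0}\subset X'\Subset\Omega$ with $\partial X'\cap|D_{b_0}|=\varnothing$. Let $L'$ be a compact Runge set in $X'$ whose interior contains $L_{b_0}$ and $|D_{b_0}|\cap X'$. Over a small closed neighbourhood of $b_0$, the maps $\Psi_b=\Phi_b^{-1}|_{X'}$ satisfy the hypotheses of Lemma \ref{lem:transfer}. By Lemmas \ref{lem:moving} and \ref{lem:local}, $L$ is reachable, with any continuous precision.

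Replace $\dist_Y$ by a bigger complete distance function. Let $K^0$ be a thickening of $K$. Choose an exhaustion function $\rho$ on $X$ which is strongly subharmonic in some complex structure, and a continuous $\lambda:B\to\R$ with $\rho\le\lambda(b)$ on $K^0_b$. The sets $K^j=\{(b,x):\rho(x)\le\lambda(b)+j\}$, $j\in\N$, are proper Runge sets whose interiors exhaust $B\times X$. Starting from $f$, perform successively $(K^{j-1},2^{-j-1}\epsilon)$-admissible homotopies to maps holomorphic near $K^j$, the $j$-th one during the time $[1-2^{1-j},1-2^{-j}]$.

As $t\to1$, the maps converge locally uniformly to a $\Jscr$-holomorphic map $f_1$, and (ii)--(v) follow. All maps of the homotopy are $\Jscr$-holomorphic on $\Int K^0$. A point of $|D|$ lies in some $\Int K^j$, where all maps after the $j$-th stage are $\Jscr$-holomorphic, while the first $j$ stages are admissible. This gives (i).

For the converse, apply the theorem with $B=\Delta$ and $Q=\partial\Delta$ on the components of a small neighbourhood of $L$, and cut off as after Definition \ref{def:PO1}.
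\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Apply the theorem to $B=\mathfrak J\times\Cscr(X,Y)$ and the evaluation map, with $K=\varnothing$ and $D=0$. Take for $Q$ the set of holomorphic pairs, which is closed in view of \eqref{eq:Phi}. The second assertion follows by pullback.
\end{proof}

\begin{remark}
For $D=0$, the proof uses only the case $D=0$ of Definition \ref{def:PO1}. Hence this case characterises the manifolds for which the conclusion of \cite[Theorem 1.6]{F} for continuous families holds, and for them it holds over every paracompact Hausdorff space.
\end{remark}

\section{A parametric Oka-1 domain which is not dominable}\label{sec:example}

We now prove Theorem \ref{th:example}, starting with the construction of $Y$. Put $S_r=\{w\in\C:|\Im w|\le r\}$. Let $\mathcal P$ be the countable set of finite sums $\sum a_\nu e^{i\lambda_\nu w}$ with $a_\nu\in\Q+i\Q$ and $\lambda_\nu\in\Q$. Its members are bounded on every $S_r$. It is dense in $\Oscr(\C)$, since its closure is an algebra containing $w=\lim_{\lambda\to0}(e^{i\lambda w}-1)/(i\lambda)$.

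For $(n,p)\in\N\times\mathcal P$ fix $\gamma(n,p)>0$ such that $\gamma(n,p)|p|\le e^{-n-1}/2$ on $S_{n+1}$. Let $(n_j,p_j)_{j\in\N}$ list each pair infinitely often. The sets
\[
T_j=\Bigl\{w\in\C:\ n_j+\frac1{j+1}<|\Im w|<n_j+\frac1j\Bigr\}
\]
are pairwise disjoint, and $\C\setminus T_j$ consists of a closed strip and two closed half-planes. Let $q_j$ equal $\gamma(n_j,p_j)p_j$ on the strip and $0$ on the half-planes. There are entire functions $\sigma_j$ with
\begin{equation}\label{eq:sigma}
|\sigma_j(w)-q_j(w)|\le\frac1{2j}\,e^{-|\Im w|},\qquad w\notin T_j.
\end{equation}
Indeed, by Arakelian's theorem \cite[Chap.\ IV]{Ga}, functions holomorphic near $\C\setminus T_j$ are uniform limits of entire functions on this set. Choose an entire function $\psi$ within distance $1$ of $iw$, $0$, $-iw$ on the upper, middle and lower component, respectively. Then approximate $q_je^{-\psi}$ and multiply by $e^\psi$.

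For $w,u\in\C$ let
\[
\|u\|_w=\inf\Bigl\{\sum|a_j|:\ u=\sum a_j\sigma_j(w)\Bigr\},
\]
where the sums are finite and the coefficients $a_j$ are \emph{real}. Our domain is
\[
Y=\{(w,u)\in\C^2:\|u\|_w<1\}.
\]
Taking $p=1$ and $p=i$ in \eqref{eq:sigma}, we find for each $r$ two functions $\sigma_j$ whose values form a real basis of $\C$, uniformly on $S_r$. Hence $\|\cdot\|_w$ is a seminorm over $\R$ with
\begin{equation}\label{eq:norm}
\|\sigma_j(w)\|_w\le1,\qquad\|u\|_w\le C_r|u|\quad\text{for }w\in S_r.
\end{equation}
Moreover, by varying the coefficients of these two functions, any representation $u=\sum a_j\sigma_j(w)$ extends smoothly to nearby points. So $Y$ is open. By a partition of unity, on a neighbourhood of any compact set $E\subset Y$ there are finitely many smooth real functions $a_j$ and a number $\delta>0$ with
\begin{equation}\label{eq:coeff}
u=\sum_ja_j(w,u)\sigma_j(w),\qquad\sum_j|a_j|\le1-2\delta.
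\end{equation}
The fibres of $Y$ over the $w$-plane are convex and contain $0$, so $Y$ is contractible.

\begin{lemma}\label{lem:degenerate}
Every holomorphic map $(H,G):\C^2\to Y$ has identically vanishing Jacobian determinant.
\end{lemma}

\begin{proof}
We have $|\sigma_j(w)|\le e^{-|\Im w|}$ off $T_j$, and each $w$ lies in at most one $T_j$. Hence the fibre of $Y$ over $w$ lies within distance $e^{-|\Im w|}$ of a real line.

Suppose that the Jacobian determinant $\varphi$ is nonzero at some point, which we take to be $0$. Let $A(r)$ be the mean of $|\Im H|$ over the ball $|z|\le r$. It is nondecreasing in $r$. Since $dH(0)\ne0$, the gradient estimates for the harmonic function $\Im H$ give
\[
r\le CA(r),\qquad M:=\max_{|z|\le r+\tau}|dH|\le Cr^4\tau^{-5}A(r+2\tau)
\]
for $r\ge1$ and $0<\tau\le1$.

For $|z|\le r$, the integral curve through $z$ of the vector field $(-H_{z_2},H_{z_1})$ exists on the complex time disc of radius $\tau/M$. Along it, $H$ is constant, while $G$ has derivative $\varphi$ and stays in a strip of half-width $e^{-|\Im H(z)|}$. Therefore $|\varphi(z)|\le2e^{-|\Im H(z)|}M/\tau$. Averaging the subharmonic function $\log|\varphi|$ over the ball gives
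\[
A(r)\le C'+\log\bigl(r^4\tau^{-6}A(r+2\tau)\bigr).
\]
By Borel's growth lemma there are arbitrarily large $r$ with $A(r+2/A(r))\le2A(r)$. (Otherwise the sequence $r_{\nu+1}=r_\nu+2/A(r_\nu)$, with $r_0$ large, would converge while $A(r_\nu)\to\infty$.) For these $r$ and $\tau=1/A(r)$ we get $A(r)\le C''+11\log A(r)$. This contradicts $A(r)\to\infty$.
\end{proof}

We shall approximate a curve $(h,g)$ in $Y$ in two steps. The first replaces $h$ by an explicit function $H$ and continues $g$ approximately to the set where $H$ lies in a fixed strip. The second makes $g$ drop almost to zero at the edges of the strip.

In what follows, $X$ is an open Riemann surface. On an open set $\Omega\Subset X$, the Cauchy--Green operator $\mathcal C$ solves $\dibar\,\mathcal C\omega=\omega$ in the sense of distributions for bounded measurable $(0,1)$-forms $\omega$; see \cite[Sect.\ 3]{F}. Its kernel has a simple pole, so H\"older's inequality gives $\sup|\mathcal C\omega|\le C\|\omega\|_{L^3(\Omega)}$. We write $\|G\|_H$ for the function $x\mapsto\|G(x)\|_{H(x)}$.

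\begin{lemma}\label{lem:strip}
Fix a holomorphic immersion $\zeta:X\to\C$, open sets $\Omega\Subset\Omega_1\Subset X$, a compact set $E\subset Y$, numbers $M,\beta>0$, and an integer $n>M+1$. Let $\lambda\in\R$ and write $\zeta-\lambda=s+i\theta$. Let $h\in\Oscr(\Omega_1)$ with $|h|\le M$, and let $(h,g)$ map $\Omega_1\cap\{s<\beta\}$ holomorphically into $E$. Set
\[
H=h+e^{N(\zeta-\lambda)},\qquad W=\Omega\cap\{|\Im H|<n+1\}.
\]
Then for all $N\ge N_0$ we have $dH\ne0$ on $\Omega\cap\{|\Im H|=n\}$, and there is $G\in\Oscr(W)$ with
\[
\|G\|_H\le1-\delta\ \text{ on }W,\qquad|G-g|\le CN^{-1/3}\ \text{ on }\Omega\cap\{s\le-\beta/2\}.
\]
The positive constants $N_0,\delta,C$ do not depend on $\lambda,h,g,N$.
\end{lemma}

\begin{proof}
We use the metric $|d\zeta|$. Note that $|H|<n$ where $s\le0$. Thus $|\Im H|=n$ implies $s>0$, and then $|dH|\ge N-\sup_\Omega|dh|>0$ for large $N$.

With $a_j$ and $\delta$ as in \eqref{eq:coeff}, put $c_j=a_j(h,g)$ and $c=(c_j)$. Then $g=\sum c_j\sigma_j(h)$ and
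\begin{equation}\label{eq:dbarc}
\sum_j\sigma_j(h)\,\dibar c_j=0.
\end{equation}
By the Cauchy estimates, $dc$ is uniformly bounded within a fixed distance of $\overline\Omega\cap\{s\le\beta/2\}$. We shall make $c$ locally constant on the part of $W$ where $H$ may be large.

Define $\kappa$ by $e^\kappa=2(n+1+M)$. For $x\in W':=W\cap\{Ns\ge\kappa\}$ we have $e^{Ns}|\sin N\theta|<n+1+M$, so $N\theta(x)$ is at distance less than $\pi/6$ from a multiple of $\pi$. Moving $x$ by less than $\pi/(6N)$ in the $\theta$-direction gives a point $x'$ of the properly embedded curve $\{\sin N\theta=0\}\subset X$. For large $N$ this defines a continuous map $x\mapsto x'$ on $W'$. Hence the component $\ell(x)$ of the curve which contains $x'$ is locally constant in $x$.

The function $s$ is strictly monotone on each component $\ell$, so $\ell$ has at most one point $x_\ell$ with $Ns=\kappa$. Set $\hat c(x)=c(x_{\ell(x)})$ if this point exists and lies in $\Omega_1$, and $\hat c(x)=0$ otherwise. Then $\hat c$ is locally constant on $W'$. Where $\kappa\le Ns\le\kappa+1$, the point $x_{\ell(x)}$ exists and lies within $2/N$ of $x$, so $|\hat c-c|=O(1/N)$ there.

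Choose a smooth $\chi:\R\to I$ which vanishes near $(-\infty,\kappa]$ and equals $1$ near $[\kappa+1,\infty)$. On $W$ put
\[
\tilde c=(1-\chi(Ns))\,c+\chi(Ns)\,\hat c,\qquad G_1=\sum_j\tilde c_j\,\sigma_j(H).
\]
Then $\|G_1\|_H\le1-2\delta$, and $G_1-g=O(e^{-N\beta/2})$ where $s\le-\beta/2$. The form $\omega=\dibar G_1=\sum\sigma_j(H)\dibar\tilde c_j$ vanishes where $Ns\ge\kappa+1$. It is uniformly bounded where $Ns\le\kappa+1$, because $H$ and $d\tilde c$ are. Where $Ns\le\kappa$, \eqref{eq:dbarc} gives
\[
\omega=\sum_j(\sigma_j(H)-\sigma_j(h))\,\dibar c_j=O(e^{Ns}).
\]
Extend $\omega$ by zero to $\Omega$. Since $\overline\Omega$ is covered by finitely many $\zeta$-coordinate discs, $\|\omega\|_{L^3(\Omega)}=O(N^{-1/3})$. By \eqref{eq:norm} on $S_{n+1}$, the function $G=G_1-\mathcal C\omega$ has the stated properties for large $N$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\Omega'\Subset\Omega\subset X$ be open, $n\in\N$, and $H\in\Oscr(\Omega)$ with $dH\ne0$ on $\Gamma=\{|\Im H|=n\}$. Let $G_0$ be holomorphic on $\{|\Im H|<n+1\}$ with $\|G_0\|_H\le1-\delta$, where $0<\delta<1$. Then on every compact set $A\subset\Omega'\cap\{|\Im H|<n\}$, the function $G_0$ is a uniform limit of functions $G\in\Oscr(\Omega')$ with $\|G\|_H\le1-\delta/2$.
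\end{lemma}

\begin{proof}
Write $y=|\Im H|$. The set $\Gamma$ is a properly embedded curve in $\Omega$, and $\Re H$ is strictly monotone on each of its components. Hence $\Gamma\cap\overline{\Omega'}$ is covered by finitely many disjoint compact arcs on which $H$ is injective. They have disjoint simply connected neighbourhoods $V_\nu\subset\{y<n+1\}$ on which $H$ is injective. Choose smaller neighbourhoods $V_\nu'\Subset V_\nu$. Choose $\beta>0$ such that $\overline{\Omega'}\cap\{|y-n|\le3\beta\}$ lies in $\bigcup V'_\nu$ and misses $A$. Fix a smooth partition of unity $\chi_-,\chi_0,\chi_+$ on $\Omega$ subordinate to the sets $\{y<n-\beta\}$, $\{|y-n|<3\beta\}$, $\{y>n+\beta\}$.

Let $\eta>0$. Runge's theorem gives $p^\nu\in\mathcal P$ with $|p^\nu(H)-G_0|<\eta$ on $V'_\nu$. Put $\gamma=\gamma(n,p^\nu)$ and
\[
\phi_\nu=\frac1{m\gamma}\sum_j\sigma_j,
\]
where the sum is over $m$ distinct indices $j\ge m$ with $(n_j,p_j)=(n,p^\nu)$. We claim that for large $m$,
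\begin{gather*}
|\phi_\nu-p^\nu|<\eta\ \text{ on }S_n,\qquad|\phi_\nu|<\eta\ \text{ off }S_{n+\beta},\\
\|\phi_\nu(w)\|_w\le\|p^\nu(w)\|_w+\eta\ \text{ for }w\in S_{n+1}.
\end{gather*}
The first two estimates follow from \eqref{eq:sigma}. For the third, recall that $w$ lies in at most one $T_j$. The corresponding term of $\phi_\nu(w)$ has seminorm at most $1/(m\gamma)$. The other terms add up to $\vartheta p^\nu(w)$ for some $\vartheta\in I$, up to an error of modulus at most $1/(m\gamma)$. Now use \eqref{eq:norm}.

On $\Omega'$ set $G_1=\chi_-G_0+\chi_0\,\phi_\nu(H)$, where the index $\nu$ is used on $V'_\nu$. Then $G_1=G_0$ on $A$. The estimates above give $\dibar G_1=O(\eta)$ and $\|G_1\|_H\le1-\delta+O(\eta)$, with constants independent of $\eta$. Since $H(\Omega')$ is bounded, \eqref{eq:norm} shows that $G=G_1-\mathcal C\dibar G_1$ is as required when $\eta$ is small.
\end{proof}

\begin{proposition}\label{prop:Runge}
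Let $B$ be compact Hausdorff, $L_0\subset X$ a compact Runge set, $K\subset B\times L_0$ a proper Runge set, and $D$ a fixed effective divisor supported in every $K_b$. Then every map $f=(h,g)$ to $Y$ which is holomorphic near $K$ can be approximated uniformly on $K$ by maps to $Y$ which are holomorphic near $B\times L_0$ and agree with $f$ along $D$.
\end{proposition}

\begin{proof}
Fix a linear map assigning to each jet along $D$ a function in $\Oscr(X)$ with this jet. Write $R(u)$ for its value on the jet of a function $u$.

By \cite[Theorem 2.1]{F03}, a holomorphic function without critical points near a compact Runge set can be approximated on that set by holomorphic immersions $X\to\C$. Hence, for $(b_0,x_0)\in(B\times L_0)\setminus K$, there is an immersion $\zeta$ with $\Re\zeta<0$ on $K_{b_0}$ and $\Re\zeta(x_0)>0$. There is then a continuous $\lambda_0:B\to\R$ with $\lambda_0(b_0)=0$ and $\Re\zeta\le\lambda_0$ on $K$. By compactness, finitely many inequalities of this kind cut out of $B\times L_0$ a set which contains $K$ and lies in the domain of $f$. We drop them one at a time. It thus suffices to approximate $f$ by maps holomorphic near $L$ when
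\[
K=L\cap\{\Re\zeta\le\lambda_0\}
\]
and $L$ is a proper Runge set.

For small $\beta>0$ put $\lambda=\lambda_0+\beta$ and $s(b,x)=\Re\zeta(x)-\lambda(b)$. Then $s\le-\beta$ on $K$, and $f$ is holomorphic near the proper Runge set $L\cap\{s\le\beta\}$. Approximate $h$ on this set by Runge's theorem and a partition of unity on $B$, and correct the jets by $R$. We may thus assume that $h$ is fibrewise holomorphic on $B\times X$. Cover $B$ by finitely many compact sets $B_0$, each with open sets $\Omega\Subset\Omega_1\Subset X$, such that $L|_{B_0}\subset B_0\times\Omega$ and $f$ is a holomorphic map to $Y$ near $(B_0\times\overline{\Omega_1})\cap\{s\le\beta\}$. Put
\[
h^N_b=h_b-R\bigl(e^{N(\zeta-\lambda(b))}\bigr),\qquad H_b=h_b^N+e^{N(\zeta-\lambda(b))}.
\]
The function $H$ is continuous on $B\times X$ and agrees with $h$ along $D$. As $N\to\infty$, we have $h^N\to h$ uniformly on compacts and $H\to h$ uniformly on $K$.

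For large $N$, Lemma \ref{lem:strip} applies to the pairs $(h_b^N,g_b)$ with constants independent of $b$. To the function $G$ which it provides we add $R(g_b-G)$, which is $O(N^{-1/3})$ on $\Omega$ by the Cauchy estimates. By \eqref{eq:norm}, the sum still has seminorm at most $1-\delta/2$ for large $N$. Given $\epsilon>0$, fix one $N$, valid for all $b$, such that the errors in both components are less than $\epsilon/2$ on $K$.

Now apply Lemma \ref{lem:cut} for each $b$ separately, with $\Omega'\supset L_b$ and with $A$ a compact neighbourhood of $K_b$, and correct the jets once more by $R$. We obtain a function $G_b$, holomorphic near $L_b$, such that
\begin{equation}\label{eq:Gb}
\|G_b\|_{H_b}<1\ \text{ on }L_b,\qquad|G_b-g_b|<\epsilon\ \text{ on }K_b,\qquad G_b=g_b\ \text{ along }D.
\end{equation}
These functions need not depend continuously on $b$. However, since $Y$ is open and $K,L$ are proper, the function $G_{b_0}+R(g_b-g_{b_0})$ satisfies \eqref{eq:Gb} for all $b$ near $b_0$. For fixed $b$ the conditions \eqref{eq:Gb} are convex. A partition of unity on $B$ therefore gives a function $G$, holomorphic near $L$, which satisfies them for every $b$. The map $(H,G)$ is the desired approximation.
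\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Let $K\subset L$, $D$, $\Delta$ and $f$ be as in Definition \ref{def:PO1}. Choose a closed neighbourhood $Q'$ of $\partial\Delta$ such that $f$ is holomorphic near $K'=(\Delta\times K)\cup(Q'\times L)$. Proposition \ref{prop:Runge} gives a map $F$ to $Y$, holomorphic near $\Delta\times L$, which agrees with $f$ along $D$ and is as close to $f$ on $K'$ as we wish. Then $(1-t)f+tF$ takes values in $Y$ near $K'$.

Prescribe a homotopy by this formula on a small closed neighbourhood of $K'$, by $f$ at $t=0$, and by $F$ on a closed neighbourhood of $\Delta\times L$ at $t=1$. The contractible manifold $Y$ is an absolute retract, so these data extend to a homotopy on $\Delta\times X$. Cut it off by a function on $\Delta$ which vanishes on $\partial\Delta$ and equals $1$ near $\Delta\setminus\Int Q'$. This verifies Definition \ref{def:PO1}.

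The definition clearly passes to products, so it holds for $Y\times\C^{n-2}$. A holomorphic map $\C^n\to Y\times\C^{n-2}$ of rank $n$ at some point would give, by projection and restriction to an affine plane, a map contradicting Lemma \ref{lem:degenerate}. Since Oka manifolds are dominable, the proof is complete.
\end{proof}

\section{Smooth families of maps to Oka manifolds}\label{sec:smooth}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
The maps $\Phi_b$ in \eqref{eq:Phi} depend analytically on the Beltrami coefficient of $J_b$ \cite[Theorem 4.3]{F}, so they form a family of class $\Cscr^{l,(k+1,\alpha)}$ for any $l$ and $k$. Let $g$ be $\Jscr$-holomorphic and of class $\Cscr^{l,0}$. In local coordinates, with $\gamma$ a small fixed circle, Cauchy's formula reads
\[
g_b\circ\Phi_b^{-1}(w)=\frac1{2\pi i}\int_\gamma\frac{g_b\,d\Phi_b}{\Phi_b-w}.
\]
The right side has $l$ continuous derivatives in $b$, all holomorphic in $w$. Composing with $\Phi_b$ shows that $g$ is of class $\Cscr^{l,(k+1,\alpha)}$. Both operations are continuous in $g$ after shrinking the domain. Since $\Phi_b^{-1}$ is never differentiated, no relation between $l$ and $k$ arises (compare \cite[Lemma 5.6]{F}). It therefore suffices to work in the class $\Cscr^{l,0}$, with approximation on a thickening of $K$, and this class is preserved by \eqref{eq:Phi}.

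We first solve the local problem, in which $B$ is a closed ball in $\R^m\subset\C^m$, the complex structure is fixed, $|D|\subset K$, and $Q=\varnothing$. We claim that there is an admissible homotopy to a fibrewise holomorphic map of class $\Cscr^{l,0}$ on $B\times X$ such that near $K$, with $(b,t)$ as the parameter, the homotopy is of class $\Cscr^{l,0}$ and as close to $f$ in this class as desired.

We use the following facts \cite[Remark 5.4 and Lemma 6.2]{F}. Let $Z$ be a Stein manifold and let $S\subset B\times Z$ be compact with $\Oscr(Z)$-convex fibres. Then $S$ is $\Oscr(\C^m\times Z)$-convex. If a map to $Y$ is fibrewise holomorphic and of class $\Cscr^{l,0}$ near $S$, then its graph over $S$ has Stein neighbourhoods, and the map is a $\Cscr^{l,0}$ limit on $S$ of maps holomorphic in all variables near $S$.

Let $K^+$ be a thickening of $K$. On a Stein neighbourhood of the graph of $f|_{K^+}$, choose finitely many holomorphic vector fields $v_j$ tangent to $Y$ which span $TY$. Choose finitely many $e_i\in\Oscr(X)$ which span the jets along $D_b$ for every $b\in B$. Composing the flows of the fields $e_iv_j$ gives a map $\hat f(b,x,\tau)$ with $\hat f(\cdot,\cdot,0)=f$, of class $\Cscr^{l,0}$ and holomorphic in $(x,\tau)$ near $S=K^+\times\overline\B$, where $\B\subset\C^N$ is a small ball. For every $b$, the map taking $\tau$ to the jet of $\hat f(b,\cdot,\tau)$ along $D_b$ is a submersion at $0$. Extend $\hat f$ continuously to $\C^m\times X\times\C^N$ by cutting off $\tau$ and retracting $\C^m$ onto $B$.

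The quoted facts and the Oka property of $Y$ give a homotopy $\hat f_t$, uniformly close to $\hat f$ on $S$, from $\hat f$ to a holomorphic map $\hat f_1$ which is $\Cscr^{l,0}$ close to $\hat f$ on $S$. Embed a Stein neighbourhood of the graph of $\hat f|_S$ in a Euclidean space, and retract the segment from $\hat f$ to $\hat f_1$ holomorphically onto it. This is a second homotopy on $S$ with the same ends. It is holomorphic in $(x,\tau)$, and it is $\Cscr^{l,0}$ close to $\hat f$ with $(b,t)$ as the parameter. Patching the two in a tubular neighbourhood of $Y$, we may assume that $\hat f_t$ equals the second homotopy near $K\times\frac12\overline\B$.

The monic polynomials defining $D_b$ have $\Cscr^l$ coefficients, so the condition that $\hat f_t(b,\cdot,\tau)$ agree with $f_b$ along $D_b$ is a $\Cscr^l$ equation for $\tau$. Apply the implicit function theorem in the orthogonal complement of the kernel of the above submersion at $0$. We get a $\Cscr^l$ small solution $\tau(b,t)$ with $\tau(b,0)=0$, and $f_t(b,x)=\hat f_t(b,x,\tau(b,t))$ proves the claim.

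To keep this homotopy fixed near $Q$ while reaching a given set $L$, add $L|_{Q'}$ to $K$ for a small closed neighbourhood $Q'$ of $Q$. Then cut off as at the end of Lemma \ref{lem:moving}, by a $\Cscr^l$ function vanishing near $Q$.

We use the resulting local statement in place of Lemma \ref{lem:moving} in the proof of Theorem \ref{th:main}, with $\Cscr^l$ functions $\chi_{n,\nu}$ in Lemma \ref{lem:local}. Each cut-off function is fixed before the precision is chosen, and the local homotopies are controlled jointly in $(b,t)$. Hence the $j$-th stage ends with a map of class $\Cscr^{l,0}$ near $K^j\cup|D|\cup(Q\times X)$, and it is as small as desired in the fine $\Cscr^{l,0}$ topology on $K^{j-1}$. With summable errors, the limit map is of class $\Cscr^{l,0}$ and the homotopy approximates $f$ in this class on $K^0$. The first paragraph of the proof now gives the theorem.
\end{proof}

\begin{thebibliography}{99}

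\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, \emph{Oka-1 manifolds}, arXiv:2303.15855.

\bibitem{DK} B.~Drinovec Drnov\v sek and J.~Kali\v snik, \emph{Families of proper holomorphic maps}, arXiv:2511.11188.

\bibitem{E} R.~Engelking, \emph{General topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{F03} F.~Forstneri\v c, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. \textbf{191} (2003), 143--189.

\bibitem{Fbook} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, Cham, 2017.

\bibitem{F} F.~Forstneri\v c, \emph{Runge and Mergelyan theorems on families of open Riemann surfaces}, arXiv:2412.04608, version of 24 May 2026.

\bibitem{FS} F.~Forstneri\v c and \'A.~E.~Sigur{\dh}ard\'ottir, \emph{The Oka principle for tame families of Stein manifolds}, arXiv:2510.25887.

\bibitem{Ga} D.~Gaier, \emph{Lectures on complex approximation}, Birkh\"auser, Boston, 1987.

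\bibitem{G} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem{H} O.~Hanner, \emph{Some theorems on absolute neighborhood retracts}, Ark. Mat. \textbf{1} (1951), 389--408.

\bibitem{L} F.~L\'arusson, \emph{Absolute neighbourhood retracts and spaces of holomorphic maps from Stein manifolds to Oka manifolds}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1159--1167.

\bibitem{M} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63} (1956), 361--382.

\bibitem{MU} T.~Miyazaki and R.~Uchimoto, \emph{Mapping spaces from Stein manifolds to Oka manifolds}, arXiv:2612.40720.

\bibitem{RR} J.-P.~Rosay and W.~Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\end{thebibliography}

\end{document}
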